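\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb,enumerate}
\usepackage[margin=2.7cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathcal T}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\tri}{{|\hspace{-0.5mm}|\hspace{-0.5mm}|}}
\newcommand{\br}[1]{\langle #1\rangle}

\begin{document}

\title{A Short Proof of Existence and Stability\\
for Boltzmann Boundary Layers\\
in a Three-dimensional Half-space}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Sakamoto, Suzuki, and Zhang constructed exponentially stable stationary and
time-periodic boundary layers of the hard sphere Boltzmann equation in a
three-dimensional half-space, for far-field Mach number less than $-1$.
We derive their theorems from one linear estimate, valid on the whole time axis
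as well as on a time interval, and one contraction mapping. Stationarity and
periodicity follow from uniqueness, and stability follows from the same linear
estimate. The proof needs no derivatives of the boundary data, and it lowers the
exponent of the velocity weight from $\beta>7/2$ to $\beta>2$.
\end{abstract}

\begin{description}
\item[{\it Keywords:}]
Boltzmann equation, half-space problem, supersonic condensation,
time-periodic solution, exponential stability
\item[{\it 2020 Mathematics Subject Classification:}]
35B10; 35B40; 35Q20; 76P05.
\end{description}

\section{Introduction}

A rarefied gas flowing onto a wall adjusts to it across a thin layer, which is
described by the Boltzmann equation in a half-space. For supersonic flow,
Sakamoto, Suzuki, and Zhang~\cite{SSZ} proved the existence and stability of such
layers with wall data that vary along the wall and in time. The purpose of this
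paper is to give a simpler proof of their results.

Write $x=(x_1,x')$ and $\R^3_+=\{x\in\R^3\mid x_1>0\}$. The density
$F(t,x,\xi)$ of a hard sphere gas obeys
\[
\partial_tF+\xi\cdot\nabla_xF=Q(F,F),\qquad x\in\R^3_+,\ \xi\in\R^3,
\]
where
\[
Q(F,G)=\frac12\int_{\R^3\times S^2}(F'G'_*+F'_*G'-FG_*-F_*G)\,q\,d\xi_*d\omega,
\qquad q=\sigma_0|(\xi-\xi_*)\cdot\omega|.
\]
Here $\sigma_0>0$, and $F_*$, $F'$, $F'_*$ are the values of $F$ at $\xi_*$ and at
\[
\xi'=\xi-[(\xi-\xi_*)\cdot\omega]\omega,\qquad
\xi'_*=\xi_*+[(\xi-\xi_*)\cdot\omega]\omega .
\]
The state at $x_1=\infty$ is the Maxwellian $M_\infty=\rho_\infty W_0^2$, where
$\rho_\infty,T_\infty>0$ and
\[
W_0(\xi)=(2\pi T_\infty)^{-3/4}\exp\Big(-\frac{|\xi-u_\infty|^2}{4T_\infty}\Big).
\]
Our standing assumption is
\begin{equation}\label{mach}
u_\infty=(u_{\infty,1},0,0),\qquad
\mathcal M_\infty:=\frac{u_{\infty,1}}{\sqrt{5T_\infty/3}}<-1 .
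\end{equation}
With $F=M_\infty+W_0f$ and prescribed inflow at the wall, the problem becomes
\begin{subequations}\label{f}
\begin{gather}
\partial_tf+\xi\cdot\nabla_xf-Lf=\Gamma(f,f),\\
f(t,0,x',\xi)=f_b(t,x',\xi)\quad(\xi_1>0),\qquad f\to0\quad(x_1\to\infty),
\end{gather}
\end{subequations}
where $Lf=2W_0^{-1}Q(M_\infty,W_0f)$ and $\Gamma(f,g)=W_0^{-1}Q(W_0f,W_0g)$.
We study \eqref{f} either for all $t\in\R$, or for $t\ge0$ together with
\begin{equation}\label{f0}
f(0,x,\xi)=f_0(x,\xi).
\end{equation}

Most of the literature concerns solutions independent of $x'$; see the
survey~\cite{BGS}. The linear steady problem was solved by Bardos, Caflisch, and
Nicolaenko~\cite{BCN} for $\mathcal M_\infty=0$, and by Coron, Golse, and
Sulem~\cite{CGS} for every Mach number. In the nonlinear theory, Golse, Perthame,
and Sulem~\cite{GPS} treated specular reflection. Ukai, Yang, and Yu treated
inflow data, proving existence for $\mathcal M_\infty\ne0,\pm1$ under solvability
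conditions~\cite{UYY03} and stability for $\mathcal M_\infty<-1$~\cite{UYY04}.
For the remaining Mach numbers and other kernels, see \cite{Golse,JLWY}.

Dependence on $x'$ is allowed in \cite{SSZ}, and in the recent work of Chen,
Chen, and Duan~\cite{CCD} on diffuse reflection with $\mathcal M_\infty=0$.
We know of no proof of the theorems of \cite{SSZ} besides the original one.
Those theorems are stated in terms of the following one-dimensional layer.
We use only its pointwise bound, and only to put our conclusions in the same form.

\begin{proposition}[\cite{UYY03}]\label{slab}
Let $\beta>2$. There are $\delta_0,\gamma_0,M_0>0$ with the following property.
If $|a_0(\xi)|\le\tilde\delta(1+|\xi|)^{-\beta}$ and $\tilde\delta\le\delta_0$,
then \eqref{f} with $f_b=a_0$ has a unique solution $\tilde f(x_1,\xi)$ such that
$|\tilde f|\le\tilde\delta M_0e^{-\gamma_0x_1}(1+|\xi|)^{-\beta}$.
\end{proposition}

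\subsection{Notation}

We fix $\beta>2$ and put $\br\xi=1+|\xi|$. For functions of $\xi$ alone,
$|\cdot|_p$ is the $L^p(\R^3)$ norm, $(\cdot,\cdot)$ is the inner product of
$L^2(\R^3)$, and $|g|_{\infty,\beta}=|\br\xi^\beta g|_\infty$. For functions of
$(x,\xi)$, let $\|\cdot\|$ be the norm of $L^2=L^2(\R^3_+\times\R^3)$, and let
\[
\|g\|_\beta=\|\br\xi^\beta g\|_{L^\infty(\R^3_+\times\R^3)},\qquad
[[g]]_\beta=\|g\|+\|g\|_\beta .
\]
The time interval $I$ is $\R$ or $[0,t_1)$ with $0<t_1\le\infty$. We write
$t_0=\inf I$ and $D=I\times\R^3_+$, and we extend functions by zero for
$(t,x)\notin D$. \emph{If $I=\R$, initial conditions and all terms containing
initial data are omitted.} We work in the Banach space
\[
X(I)=\{g\in C(I;L^2)\mid\tri g\tri<\infty\},\qquad
\tri g\tri=\sup_{t\in I}\,[[g(t)]]_\beta ,
\]
and abbreviate $E(g)=\sup_{t\in I}\|g(t)\|$ and $S(g)=\sup_{t\in I}\|g(t)\|_\beta$.
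Data on the inflow boundary $\Sigma=\{(x',\xi)\mid\xi_1>0\}$ are measured by
\[
|f_b|_\partial=\sup_{t\in I}\big(\|\xi_1^{1/2}f_b(t)\|_{L^2(\Sigma)}
+\|\br\xi^\beta f_b(t)\|_{L^\infty(\Sigma)}\big).
\]

Solutions are distributional. That is, $\partial_tg+\xi\cdot\nabla_xg=G$ holds
with data $(f_b,g_0)$ if
\[
\int_{D\times\R^3}\big\{g\,(\partial_t\phi+\xi\cdot\nabla_x\phi)+G\phi\big\}
+\int_{I\times\Sigma}\xi_1f_b\,\phi|_{x_1=0}
+\int_{\R^3_+\times\R^3}g_0\,\phi|_{t=0}=0
\]
for all $\phi\in C^1_c(I\times\overline{\R^3_+}\times\R^3)$ that vanish on
$\{x_1=0,\ \xi_1<0\}$.

Positive constants $c$, $C$, and those implicit in $\lesssim$, may depend on
$\sigma_0$, $M_\infty$, and $\beta$. From Section~\ref{sec4} on they may also
depend on the parameter $\sigma$ below. They never depend on $I$.

\subsection{Main results}

Let $\varphi\ge0$ be a smooth function on $[0,\infty)$, equal to $1$ on $[0,1]$
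and to $0$ on $[2,\infty)$. For $R>0$ put $\varphi_R(x')=\varphi(|x'|/R)$.
As in \cite{SSZ}, we consider boundary data
\[
f_b=\varphi_R(x')a_0(\xi)+b(t,x',\xi),
\]
with $a_0$ as in Proposition~\ref{slab}, and an extension $U$ of $b$, in the
following two cases.
\begin{itemize}
\item[(S)] $b$ does not depend on $t$, and
$U=\varphi(x_1)\mathbf 1_{\{\xi_1>0\}}\,
b(x_2-x_1\xi_2/\xi_1,\,x_3-x_1\xi_3/\xi_1,\,\xi)$.
\item[(P)] $b\in C(\R;L^2(\R^2\times\R^3))$ has period $T^*>0$, and
$U=\varphi(x_1)b(t,x',\xi)$.
\end{itemize}
In both cases we set $Z=\varphi_R\tilde f+U$ and
\[
\delta=\tilde\delta+\sup_{t\in\R}\big(\|\br\xi^{1/2}b(t)\|_{L^2(\R^2\times\R^3)}
+\|\br\xi^\beta b(t)\|_{L^\infty(\R^2\times\R^3)}\big).
\]
For each $\beta>2$ and $R>0$ there are positive constants $\sigma$, $\kappa$,
$\eta_0$, $C_0$, independent of the data and of $T^*$, for which the next two
theorems hold.

\begin{theorem}\label{main1}
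Assume {\rm(S)} or {\rm(P)}, and let $\delta\le\eta_0$. Then \eqref{f} has a
solution $f^*$ on $I=\R$ with
\[
e^{\sigma x_1}(f^*-Z)\in X(\R),\qquad \tri e^{\sigma x_1}(f^*-Z)\tri\le C_0\delta .
\]
It is the only solution in this space for which the norm is at most $C_0\eta_0$.
It is stationary in case {\rm(S)} and has period $T^*$ in case {\rm(P)}.
\end{theorem}

\begin{theorem}\label{main2}
Assume {\rm(S)} or {\rm(P)}, and let
$\delta_1:=\delta+[[e^{\sigma x_1}(f_0-Z(0))]]_\beta\le\eta_0$.
Then \eqref{f}--\eqref{f0} has a solution $f$ on $I=[0,\infty)$ with
\[
e^{\sigma x_1}(f-Z)\in X([0,\infty)),\qquad
\tri e^{\sigma x_1}(f-Z)\tri\le C_0\delta_1 .
\]
It is the only solution in this space for which the norm is at most $C_0\eta_0$,
and
\[
[[e^{\sigma x_1}(f-f^*)(t)]]_\beta\le
C_0e^{-\kappa t}\,[[e^{\sigma x_1}(f_0-f^*(0))]]_\beta\qquad(t\ge0).
\]
\end{theorem}

These statements contain Theorems 1.2--1.5 of \cite{SSZ} (we follow the numbering
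of the arXiv version). There $\beta>7/2$, and $\delta$ is replaced by larger
quantities $\delta^s$ and $\delta^*$. They carry the weight $\br\xi$ in $L^2$,
and $\delta^*$ also includes norms of $\partial_tb$ and $\nabla_{x'}b$.

The proof in \cite{SSZ} starts from the equation for $e^{\sigma x_1}(f-Z)$.
It obtains decay of the linearized semigroup from a Duhamel expansion of order
$[\beta]+4$ and mixed-norm bounds for the kernel of $L$, estimates convolutions
with the semigroup, and solves the initial-boundary value problem. The periodic
solution is then a limit of time translates, its uniqueness is a separate energy
argument, and the stationary solution is reached through the periods $T^*/2^l$.

Three observations remove these steps. First, $e^{\sigma x_1}Z$ is itself a small
element of $X$, so $Z$ need not be subtracted. Second, the linear problem can be
solved directly on the whole time axis, so no semigroup and no limit of
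translates is needed. Third, the $L^\infty$ bound reduces to an $L^4$ bound for
the scalar function $|g(t,x,\cdot)|_2$, and a single interpolation then recovers
the whole velocity weight.

The tools have the following origins. The weight $e^{\sigma x_1}$ and the damping
it creates (Lemma~\ref{damp}) are due to Ukai, Yang, and Yu~\cite{UYY03,UYY04}.
Converting a velocity integral into a space integral goes back to
Vidav~\cite{Vidav} and underlies \cite{UYY04} and Guo's $L^2$--$L^\infty$
method~\cite{Guo}. The idea of doing so with an exponent larger than three, and
then interpolating, is taken from \cite[Lemma 4.3]{SSZ}. Continuation in a
parameter multiplying the integral part of $L$ is used in \cite{DHWZ,HW}.
Fixed points on the whole time axis were used for periodic sources in the whole
space by Ukai~\cite{Ukai} and by Ukai and Yang~\cite{UY}.

The paper is organized as follows. Section~\ref{sec2} reduces the theorems to
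statements about $e^{\sigma x_1}f$. Section~\ref{sec3} collects the properties of
$L$ and $\Gamma$, and Section~\ref{sec4} proves the linear estimate.
Section~\ref{sec5} contains the contraction argument. Section~\ref{sec6} deduces
periodicity, stationarity, and stability.

\section{Reformulation}\label{sec2}

The function $g=e^{\sigma x_1}f$ is to solve
\begin{equation}\label{g}
\partial_tg+\xi\cdot\nabla_xg-\sigma\xi_1g-Lg=e^{-\sigma x_1}\Gamma(g,g)
\quad\text{with data }(f_b,g_0),
\end{equation}
where $g_0=e^{\sigma x_1}f_0$. The condition $f\to0$ as $x_1\to\infty$ holds
whenever $g$ is bounded. We denote the size of the data by
\[
\varepsilon=|f_b|_\partial+[[g_0]]_\beta .
\]
For every sufficiently small $\sigma>0$ we shall find $C_1,r,\kappa>0$ for which
the following two theorems hold. Neither (S) nor (P) is assumed in them.

\begin{theorem}\label{thA}
Let $I=\R$ or $I=[0,\infty)$, and let $2C_1\varepsilon\le r$. Then \eqref{g} has
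exactly one solution $g\in X(I)$ with $\tri g\tri\le r$. It satisfies
$\tri g\tri\le2C_1\varepsilon$.
\end{theorem}

\begin{theorem}\label{thB}
Let $g^*$ be the solution of Theorem~\ref{thA} on $\R$. Every time period of
$f_b$ is a period of $g^*$, and $g^*$ is stationary if $f_b$ is. If $g$ is the
solution of Theorem~\ref{thA} on $[0,\infty)$ with the same $f_b$, then
\[
[[(g-g^*)(t)]]_\beta\le2C_1e^{-\kappa t}\,[[g_0-g^*(0)]]_\beta\qquad(t\ge0).
\]
\end{theorem}

\begin{proof}[Deduction of Theorems~\ref{main1} and \ref{main2}]
Fix a small $\sigma\le\gamma_0/2$. The function
$e^{\sigma x_1}\varphi_R\tilde f$ vanishes for $|x'|\ge2R$ and is
$O(\tilde\delta e^{-\gamma_0x_1/2}\br\xi^{-\beta})$. The function $U$ vanishes
for $x_1\ge2$, and as a function of $x'$ it is a bounded multiple of a translate
of $b$. Hence $e^{\sigma x_1}Z\in X(\R)$ and
\[
\tri e^{\sigma x_1}Z\tri+|f_b|_\partial\le C_2\delta
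\]
for some $C_2\ge1$ depending on $R$. Thus $\varepsilon\le C_2\delta_1$, where
$\delta_1=\delta$ if $I=\R$. Put
\[
C_0=(2C_1+1)C_2,\qquad \eta_0=\min\{\delta_0,\ r/(C_0+C_2)\}.
\]
If $\delta_1\le\eta_0$, Theorem~\ref{thA} applies and gives
$\tri g-e^{\sigma x_1}Z\tri\le C_0\delta_1$. Any solution with
$\tri g-e^{\sigma x_1}Z\tri\le C_0\eta_0$ has $\tri g\tri\le r$, so it is this
one. The remaining assertions follow from Theorem~\ref{thB}.
\end{proof}

\section{Preliminaries}\label{sec3}

The only result quoted in the proofs of Theorems~\ref{thA} and \ref{thB} is the
classical description of the linearized hard sphere operator; see
\cite[Chapter 3]{Glassey} or \cite[Chapter 7]{CIP}. A translation and a dilation
of $\xi$ reduce it to the case of the standard Maxwellian. Let $P$ be the
orthogonal projection of $L^2(\R^3)$ onto
$\mathcal N=W_0\,\mathrm{span}\{1,\xi_1,\xi_2,\xi_3,|\xi|^2\}$.

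\begin{proposition}\label{grad}
One has $L=-\nu(\xi)+K$, where $\nu$ is smooth, $K$ is an integral operator, and:
\begin{enumerate}[(i)]
\item $c\br\xi\le\nu\le C\br\xi$, and $|Kg|\le k*|g|$ with
$k(\zeta)=C|\zeta|^{-1}e^{-c|\zeta|^2}$;
\item $(Lg,g)\le-c\,|\nu^{1/2}(g-Pg)|_2^2$ whenever $|\nu^{1/2}g|_2<\infty$.
\end{enumerate}
\end{proposition}

Since $\br\zeta^\beta k\in L^1\cap L^2$ and $\br\xi\le\br{\xi-\zeta}\br\zeta$,
Young's convolution inequality gives
\begin{equation}\label{K}
|Kg|_2\lesssim|g|_2,\qquad
|Kg|_{\infty,\beta}\lesssim|g|_{\infty,\beta},\qquad
|Kg|_\infty\lesssim\min\{|g|_2,|g|_4\}.
\end{equation}
Since $\beta>2$, we also have
\begin{equation}\label{emb}
|g|_2\lesssim|\nu^{1/2}g|_2\lesssim|g|_{\infty,\beta}.
\end{equation}
The Mach number enters through the next lemma alone.

\begin{lemma}\label{damp}
For every sufficiently small $\sigma>0$ there is $\kappa>0$ such that
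$\sigma\xi_1+2\kappa\le\nu/2$ and
\[
(Lg+\sigma\xi_1g,\,g)\le-2\kappa|g|_2^2\qquad\text{whenever }|\nu^{1/2}g|_2<\infty .
\]
\end{lemma}

\begin{proof}
Put $\zeta=(\xi-u_\infty)/\sqrt{T_\infty}$ and expand $Pg$ in an orthonormal
basis of $\mathcal N$:
\[
Pg=\Big(\alpha_0+\sum_{j=1}^3\alpha_j\zeta_j
+\alpha_4\frac{|\zeta|^2-3}{\sqrt6}\Big)W_0 .
\]
The Gaussian moments and the Cauchy--Schwarz inequality give
\[
(\zeta_1Pg,Pg)=2\alpha_1\big(\alpha_0+\sqrt{2/3}\,\alpha_4\big)
\le\sqrt{5/3}\,|Pg|_2^2 .
\]
So $(\xi_1Pg,Pg)\le-m|Pg|_2^2$, where $m=-u_{\infty,1}-\sqrt{5T_\infty/3}$ is
positive by \eqref{mach}. With $g^\perp=g-Pg$, it follows from
Proposition~\ref{grad} that
\[
(\xi_1g,g)\le-m|Pg|_2^2+C|Pg|_2|g^\perp|_2+C|\nu^{1/2}g^\perp|_2^2
\le-\frac m2|g|_2^2-C'(Lg,g)
\]
for some $C'>0$. It suffices to take $\sigma\le1/C'$ with
$\sigma|\xi_1|\le\nu/4$, and $\kappa=\min\{m\sigma/4,\ \inf\nu/8\}$.
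\end{proof}

We fix such $\sigma$ and $\kappa$. Source terms will be measured by
\[
\tri h\tri_*=E(\nu^{-1/2}h)+S(\nu^{-1}h).
\]
The following bound is standard (compare \cite{GPS}); we include its proof.

\begin{lemma}\label{bil}
For $f,g\in X(I)$ one has $\tri\Gamma(f,g)\tri_*\lesssim\tri f\tri\,\tri g\tri$.
\end{lemma}

\begin{proof}
Because $W_0(\xi')W_0(\xi'_*)=W_0(\xi)W_0(\xi_*)$,
\[
\Gamma(f,g)=\frac12\int(f'g'_*+f'_*g'-fg_*-f_*g)\,qW_0(\xi_*)\,d\xi_*d\omega,
\qquad \int qW_0(\xi_*)\,d\xi_*d\omega\lesssim\nu .
\]
Conservation of energy gives $\br\xi\le\br{\xi'}\br{\xi'_*}$, and therefore
$S(\nu^{-1}\Gamma(f,g))\lesssim S(f)S(g)$. By Cauchy--Schwarz and the
boundedness of $W_0$,
\[
\nu^{-1}\Gamma(f,g)^2\lesssim
\int\big(|f'g'_*|^2+|f'_*g'|^2+|fg_*|^2+|f_*g|^2\big)\,q\,d\xi_*d\omega .
\]
We integrate in $\xi$. For fixed $\omega$ the map
$(\xi,\xi_*)\mapsto(\xi',\xi'_*)$ is orthogonal and preserves $q$, and
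$q\lesssim\nu(\xi)+\nu(\xi_*)$. Hence
\[
|\nu^{-1/2}\Gamma(f,g)|_2\lesssim|\nu^{1/2}f|_2|g|_2+|f|_2|\nu^{1/2}g|_2 ,
\]
and \eqref{emb} yields $E(\nu^{-1/2}\Gamma(f,g))\lesssim S(f)E(g)+E(f)S(g)$.
\end{proof}

\section{Linearized problem}\label{sec4}

Let $\lambda\in\{0,\kappa\}$. We consider
\begin{equation}\label{lin}
\partial_tg+\xi\cdot\nabla_xg-(\sigma\xi_1+\lambda)g-Lg=h
\quad\text{with data }(f_b,g_0),
\end{equation}
and assume throughout this section that $\varepsilon$ and $\tri h\tri_*$ are
finite. The value $\lambda=0$ will give existence, and $\lambda=\kappa$ will give
stability. Put $\mu=\nu-\sigma\xi_1-\lambda$. By Lemma~\ref{damp},
\begin{equation}\label{mu}
\mu-\kappa\ge\nu/2,\qquad
\theta\,(Kg,g)\le((\mu-\kappa)g,g)\quad\text{for }0\le\theta\le1 .
\end{equation}
Indeed, the second inequality holds at $\theta=0$ and at $\theta=1$.

\subsection{The transport equation}

We first drop $K$ and solve
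\begin{equation}\label{tr}
\partial_tw+\xi\cdot\nabla_xw+\mu w=h\quad\text{with data }(f_b,g_0).
\end{equation}
Let $\tau=\sup\{s\ge0\mid(t-s,x-s\xi)\in D\}$, and let $w_{\rm in}$ be the value
of the data at $(t-\tau,x-\tau\xi,\xi)$. Integration along characteristics gives
\begin{equation}\label{duh}
w=e^{-\mu\tau}w_{\rm in}+\T h,\qquad
\T h(t,x,\xi):=\int_0^\tau e^{-\mu s}h(t-s,x-s\xi,\xi)\,ds,
\end{equation}
where the first term is zero if $\tau=\infty$. As $\mu\ge\nu/2$,
\begin{equation}\label{Tinf}
S(\T h)\le2S(\nu^{-1}h),\qquad S(w)\le\varepsilon+2S(\nu^{-1}h).
\end{equation}
There is no other bounded solution. In fact, in the variables $(t,y,\xi)$ with
$y=x-t\xi$, the difference of two solutions has the form $e^{-\mu t}\psi(y,\xi)$.
The data force $\psi=0$ on almost all characteristics with $\tau<\infty$, and
boundedness as $t\to-\infty$ does so on almost all the others.

\begin{lemma}\label{transport}
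The function \eqref{duh} belongs to $X(I)$, and
$\tri w\tri\lesssim\varepsilon+\tri h\tri_*$. With $\Psi=2hw-2(\mu-\kappa)w^2$,
it satisfies
\begin{equation}\label{energy}
e^{2\kappa t}\|w(t)\|^2\le\|g_0\|^2+\int_{t_0}^te^{2\kappa s}
\Big\{\|\xi_1^{1/2}f_b(s)\|_{L^2(\Sigma)}^2
+\int_{\R^3_+\times\R^3}\Psi(s)\,dxd\xi\Big\}ds .
\end{equation}
\end{lemma}

\begin{proof}
Choose Borel representatives of $f_b$, $g_0$, $h$ that obey their weighted
$L^\infty$ bounds everywhere. For fixed $(y,\xi)$, the times $s\le t$ with
$(s,y+s\xi)\in D$ form an interval, on which
\[
\frac d{ds}\big\{e^{2\kappa s}w(s,y+s\xi,\xi)^2\big\}
=e^{2\kappa s}\Psi(s,y+s\xi,\xi).
\]
Integrate over this interval and then over $(y,\xi)$. The order of integration is
immaterial, because \eqref{mu} gives $\Psi\le\nu^{-1}h^2$ and
$e^{2\kappa s}\nu^{-1}h^2$ is integrable over $s\le t$. The upper endpoints
contribute at least $e^{2\kappa t}\|w(t)\|^2$. The lower endpoints at $s=0$
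contribute $\|g_0\|^2$, and those at $s=-\infty$ contribute nothing since $w$ is
bounded. At a lower endpoint on the wall we have $y=(0,x')-s\xi$ and
$dy=\xi_1\,ds\,dx'$, which produces the boundary term. This proves
\eqref{energy}. Together with $\Psi\le\nu^{-1}h^2$ and \eqref{Tinf}, it gives the
bound for $\tri w\tri$.

It remains to check continuity. For $s\le t$ in $I$ write
\[
w(t,x,\xi)=e^{-\mu(t-s)}w(s,x-(t-s)\xi,\xi)+w_s(t,x,\xi).
\]
The first term is continuous in $t\ge s$ with values in $L^2$, by continuity of
translations. The function $w_s$ is given by \eqref{duh} with zero initial value
at time $s$. So \eqref{energy}, started at $s$, gives
$\|w_s(t)\|\le(\varepsilon+\tri h\tri_*)\sqrt{t-s}$. Given $t_*\in I$, take
$s<t_*$, or $s=t_*$ if $t_*=t_0$. Then
\[
\limsup_{t\to t_*}\|w(t)-w(t_*)\|\le2(\varepsilon+\tri h\tri_*)\sqrt{t_*-s},
\]
and the right side can be made arbitrarily small.
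\end{proof}

\subsection{Estimates in $L^2$ and weighted $L^\infty$}

\begin{proposition}\label{linear}
Problem \eqref{lin} has exactly one solution $g\in X(I)$, and
$\tri g\tri\lesssim\varepsilon+\tri h\tri_*$.
\end{proposition}

\begin{proof}
By \eqref{K} and Lemma~\ref{transport}, $\T K$ is a bounded operator on $X(I)$.
A function $g\in X(I)$ solves \eqref{lin} if and only if $g-\T Kg=w$, with $w$
given by \eqref{duh}. We claim that
\begin{equation}\label{apriori}
\tri g\tri\le C\,\tri g-\theta\T Kg\tri\qquad
\text{for all }g\in X(I),\ \theta\in[0,1].
\end{equation}
This suffices. If $\Id-\theta\T K$ is invertible, its inverse has norm at most
$C$, so a Neumann series inverts $\Id-\theta'\T K$ whenever
$C\|\T K\|\,|\theta'-\theta|<1$. Finitely many steps lead from $\theta=0$ to
$\theta=1$, and then $\tri g\tri\le C\tri w\tri$.

To prove \eqref{apriori}, write $g=p+v$ with $v=\theta\T Kg$.

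\smallskip\noindent
\emph{The $L^2$ bound.} The function $v$ solves \eqref{tr} with zero data and
source $\theta Kv+\theta Kp$. By \eqref{mu} and \eqref{K}, the corresponding
$\Psi$ satisfies
\[
\int\Psi\,d\xi\le2\theta\,(Kp,v)\lesssim|p|_2|v|_2 .
\]
So \eqref{energy} gives $E(v)^2\lesssim E(p)E(v)$, and hence
\begin{equation}\label{L2}
E(g)\lesssim E(p).
\end{equation}

\noindent
\emph{The $L^\infty$ bound.} Let $N(t,x)=|g(t,x,\cdot)|_2$. Then
$|Kg|\lesssim N\lesssim S(g)$ by \eqref{K} and \eqref{emb}. Since $\mu\ge\kappa$,
\[
|v(t,x,\xi)|\lesssim\int_0^\infty e^{-\kappa s}N(t-s,x-s\xi)\,ds .
\]
The substitution $y=x-s\xi$ shows that
\[
\int_{\R^3}N(t-s,x-s\xi)^4\,d\xi=s^{-3}\int_{\R^3}N(t-s,y)^4\,dy
\lesssim s^{-3}S(g)^2E(g)^2 .
\]
As $s^{-3/4}e^{-\kappa s}$ is integrable, Minkowski's inequality yields
$|v(t,x,\cdot)|_4\lesssim\sqrt{S(g)E(g)}$. Applying \eqref{K} to $Kg=Kp+Kv$, we
get
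\[
|Kg|\lesssim A:=S(p)+\sqrt{S(g)E(g)} .
\]
We also have $\br\xi^\beta|Kg|\lesssim S(g)$ by \eqref{K}. Therefore
\[
\br\xi^{\beta-1}|Kg|=|Kg|^{1/\beta}\big(\br\xi^\beta|Kg|\big)^{1-1/\beta}
\lesssim A^{1/\beta}S(g)^{1-1/\beta}.
\]
By \eqref{Tinf}, the operator $\T$ restores the missing power of $\br\xi$, so that
\[
S(g)\le S(p)+S(v)\le A+CA^{1/\beta}S(g)^{1-1/\beta}.
\]
Since $S(g)$ is finite, Young's inequality gives $S(g)\lesssim A$, and a second
application gives $S(g)\lesssim S(p)+E(g)$. With \eqref{L2}, this is
\eqref{apriori}.
\end{proof}

\section{Time-global solvability of the nonlinear problem}\label{sec5}

By Proposition~\ref{linear} and Lemma~\ref{bil}, there is a constant $C_1$,
independent of $I$ and $\lambda$, such that the solution of \eqref{lin} with
$h=e^{-\sigma x_1}\Gamma(g_1,g_2)$, $g_1,g_2\in X(I)$, satisfies
\begin{equation}\label{key}
\tri g\tri\le C_1\big(\varepsilon+\tri g_1\tri\,\tri g_2\tri\big).
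\end{equation}
We set $r=1/(4C_1)$.

\begin{proof}[Proof of Theorem~\ref{thA}]
Let $B$ be the closed ball of radius $r$ about $0$ in $X(I)$. For $g\in B$ let
$\Phi g$ solve \eqref{lin} with $\lambda=0$ and $h=e^{-\sigma x_1}\Gamma(g,g)$.
The solutions of \eqref{g} in $B$ are exactly the fixed points of $\Phi$. Since
$\Gamma$ is symmetric,
$\Gamma(g,g)-\Gamma(\bar g,\bar g)=\Gamma(g+\bar g,g-\bar g)$. Thus \eqref{key}
gives, for $g,\bar g\in B$,
\[
\tri\Phi g\tri\le C_1\varepsilon+\tfrac14\tri g\tri\le r,\qquad
\tri\Phi g-\Phi\bar g\tri\le\tfrac12\tri g-\bar g\tri .
\]
So $\Phi$ has exactly one fixed point in $B$, and the first inequality bounds its
norm by $2C_1\varepsilon$.
\end{proof}

\section{Time-periodic and stationary solutions}\label{sec6}

We now prove Theorem~\ref{thB}.

\subsection{Periodicity and stationarity}

If $f_b$ has period $T^*$, then $g^*(\cdot+T^*)$ solves \eqref{g} on $\R$ with
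the same data and the same norm as $g^*$. By Theorem~\ref{thA} it equals $g^*$.
If $f_b$ does not depend on $t$, this holds for every $T^*$, so $g^*$ does not
depend on $t$ either.

\subsection{Asymptotic stability}

Let $I=[0,t_1)$ with $t_1<\infty$. The restriction of $g^*$ to $I$ solves
\eqref{g} with data $(f_b,g^*(0))$. Hence $d=e^{\kappa t}(g-g^*)$ belongs to
$X(I)$ and solves \eqref{lin} with $\lambda=\kappa$, data $(0,\,g_0-g^*(0))$, and
$h=e^{-\sigma x_1}\Gamma(g+g^*,d)$. Since $\tri g+g^*\tri\le2r$, \eqref{key} gives
\[
\tri d\tri\le C_1[[g_0-g^*(0)]]_\beta+\tfrac12\tri d\tri .
\]
Therefore $e^{\kappa t}[[(g-g^*)(t)]]_\beta\le2C_1[[g_0-g^*(0)]]_\beta$ for
$0\le t<t_1$. As $t_1$ is arbitrary, Theorem~\ref{thB} is proved, and with it
Theorems~\ref{main1} and \ref{main2}. \qed

\end{document}
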